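# The Simple Groups whose Mod 2 Cohomology Rings are Cohen–Macaulay

Claude

*Autonomous unpublished manuscript*

## §0 INTRODUCTION

Let $G$ be a finite group, and write $H^*(G)$ for $H^*(G;\mathbb F_2)$. Quillen [Q1] showed that the Krull dimension of this ring is the rank $r(G)$, the largest dimension of an elementary abelian 2-subgroup. The ring is *Cohen–Macaulay* ($CM$) when it is a finitely generated free module over a polynomial subalgebra. For simple groups the basic result is the following.

THEOREM: (Adem–Milgram [AM]) *The ring $H^*(G)$ is $CM$ for every simple group of rank at most three, and for the groups $Sz(2^{2n+1})$ and $PSU_3(2^n)$.* ∎

Adem and Milgram also noted that the property fails for $M_{22}$ and $PSL_3(4)$, which have rank four. Beyond rank three, what is known has come from calculating particular rings. Quillen [Q2], Fiedorowicz–Priddy [FP] and Kleinerman [K] treated many groups of Lie type in odd characteristic. Several sporadic groups of rank four have also been calculated (see for example [AKMU], [CMM]), and one of these calculations, done by machine, gave a new example.

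THEOREM: (King–Green–Ellis [KGE]) *The ring $H^*(Co_3)$ is $CM$.* ∎

In this paper we drop the restriction on the rank and decide the question for every finite simple group. Recall that a Noetherian ring $R$ satisfies *Serre's condition* $S_2$ if $\operatorname{depth}R_{\mathfrak p}\ge\min(2,\dim R_{\mathfrak p})$ for all primes $\mathfrak p$. In general this is much weaker than $CM$. We write $PSL^+_n=PSL_n$ and $PSL_n^-=PSU_n$.

THEOREM: *For a non-abelian finite simple group $G$ the following are equivalent.*

1. *$H^*(G)$ is Cohen–Macaulay.*
2. *$H^*(G)$ satisfies $S_2$.*
3. *$G$ is isomorphic to one of the following groups, where $q$ is odd and $\epsilon=\pm1$:*
   - *$PSL_2(2^n)$, $PSU_3(2^n)$, $Sz(2^{2n+1})$;*
   - *$PSL_2(q)$, and $PSL_n^\epsilon(q)$ with $n$ odd;*
   - *$PSp_{2m}(q)$ with $m$ odd;*
   - *$P\Omega^\epsilon_{2m}(q)$ with $m\ge3$ and $q^m\equiv-\epsilon \pmod 4$;*
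   - *$G_2(q)$, ${}^2G_2(3^{2n+1})$, ${}^3D_4(q)$, $F_4(q)$;*
   - *$\mathcal A_7$, $M_{11}$, $M_{12}$, $J_1$, $O'N$, $Co_3$.* ∎

In §1 we show that the listed groups have $CM$ cohomology. Most of this half is known or follows from the calculations above, although we have not found the projective symplectic family in the literature.

The main work is the converse. In §2 we turn $S_2$ into conditions on elementary abelian subgroups. In §3 and §4 we use these conditions, with the classification of finite simple groups, to exclude all but four of the unlisted groups. The four are ${}^2F_4(2)'$, ${}^3D_4(2)$, the Thompson group and the Monster. They are excluded in §5 by explicit classes of degree two or three in the cohomology of a centralizer.

Our references for the structure of simple groups are the Atlas [Co] and [GLS]. Throughout, an *elementary* is an elementary abelian 2-subgroup, and *maximal* refers to inclusion.

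## §1 THE COHEN–MACAULAY FAMILIES

The two quoted theorems cover $Co_3$, the Suzuki groups, $PSU_3(2^n)$ and all the listed groups of rank at most three. The group $PSL_2(2^n)$ has an elementary Sylow 2-subgroup, so its cohomology is $CM$ too. There remain the linear, unitary, symplectic and orthogonal families, and $F_4(q)$.

We treat these together by a variant of the Lang isogeny method of Quillen and Friedlander. For varieties we use mod 2 étale cohomology. For a reductive group in odd characteristic, and for its classifying space, this agrees with the cohomology of the compact form (see [Fr]).

Let $\mathbf G$ be a connected semisimple group defined over $\mathbb F_q$, $q$ odd, with Frobenius map $F$. Let $Z\subset Z(\mathbf G)^F$ be a subgroup, and put $\mathbf H=\mathbf G/Z$ and $\Gamma=\mathbf G^F/Z$.

PROPOSITION 1.1: *Suppose that $H^*(B\mathbf H)$ is a polynomial ring on $r$ generators. Suppose that $\Gamma$ contains an elementary $A$ of rank $r$, and that the centralizer $C$ in $\mathbf G$ of the preimage of $A$ satisfies $\dim H^*(C)=\dim H^*(\mathbf G)$. Then $H^*(\Gamma)\cong H^*(B\mathbf H)\otimes H^*(\mathbf G)$ as an $H^*(B\mathbf H)$-module. In particular it is $CM$.*

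PROOF: Let $\mathbf H$ act on $X=\mathbf G$ by $gZ\cdot x=gxF(g)^{-1}$. By Lang's theorem $X\cong\mathbf H/\Gamma$, so there is a spectral sequence
$$H^*(B\mathbf H)\otimes H^*(X)\Longrightarrow H^*(\Gamma).$$
It maps to the spectral sequence $H^*(A)\otimes H^*(X)\Rightarrow H^*_A(X)$. The restriction $H^*(B\mathbf H)\to H^*(A)$ is a finite map between domains of the same dimension, hence injective. It therefore suffices to show that the second spectral sequence collapses.

The preimage of $A$ is fixed pointwise by $F$, so it acts on $X$ by conjugation and $X^A=C$. The Gysin map $H_A^*(C)\to H_A^*(X)$, followed by restriction to $C$, is multiplication by the Euler class of the normal bundle. On each component this class is, modulo nilpotents, a product of squares of non-zero elements of $H^1(A)$. So it is not a zero divisor, and $H^*_A(X)$ has rank at least $\dim H^*(C)=\dim H^*(X)$ over $H^*(A)$. Any non-zero differential would make the rank smaller. ∎

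For every $m$, let $A_m\subset PSp_{2m}(q)$ be the image of the subgroup of $SL_2(q)^m$ generated by $\{\pm1\}^m$ and a diagonal copy of $Q_8$. It is an elementary of rank $m+1$.

COROLLARY 1.2: *Every group listed in the main theorem has $CM$ cohomology.*

PROOF: We apply 1.1 four times.

For $SL_n^\epsilon(q)$ with $n$ odd, take $Z=1$ and let $A$ consist of the diagonal matrices with entries $\pm1$. Then $C$ is a maximal torus, and both dimensions are $2^{n-1}$. The center has odd order, so $PSL_n^\epsilon(q)$ has the same cohomology.

For $SO^\epsilon_{2m}(q)$, take $Z=1$ and let $A$ be the diagonal subgroup for an orthogonal basis. Then $C=A$, and both dimensions are $2^{2m-1}$. If $q^m\equiv-\epsilon\pmod 4$, the form has non-square determinant and $SO^\epsilon_{2m}(q)=\{\pm1\}\times P\Omega^\epsilon_{2m}(q)$. So the second factor has $CM$ cohomology.

For $F_4(q)$, the ring $H^*(BF_4)$ is polynomial on five generators. The finite group contains an elementary of rank five, which is self-centralizing in the algebraic group ([GLS, §4.10], [Gr]). Both dimensions are 32.

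For $Sp_{2m}(q)$ with $m$ odd, take $Z=\{\pm1\}$ and $A=A_m$. Kono [Ko] proved that $H^*(B\mathbf H)$ is polynomial on $m+1$ generators, of degrees $2,3,8,12,\dots,4m$. By Schur's lemma $C=\{\pm1\}^m$, and both dimensions are $2^m$. ∎

## §2 CONSEQUENCES OF SERRE'S CONDITION

We say that $G$ *is $S_2$* if $H^*(G)$ is. Two elementaries are *adjacent* if their intersection has index two in each.

Part (a) of the next proposition is an analogue of Notbohm's theorem [N] that depth does not drop on passing to centralizers. Parts (b) and (c) are applications of theorems of Quillen, Hartshorne and Carlson.

PROPOSITION 2.1: *Let $G$ be a finite group which is $S_2$.*

*(a) $C_G(D)$ is $S_2$ for every elementary $D$.*

*(b) All maximal elementaries have the same rank. Up to conjugacy, any two are joined by a chain of adjacent ones.*

*(c) A class which restricts to zero on the centralizer of every maximal elementary is zero.*

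PROOF: (a) Embed $G$ in $O(n)$ so that $D$ lies in the diagonal subgroup $\Delta$. Put $X=O(n)/G$ and $Y=C_{O(n)}(D)/C_G(D)$. Then $R=H_\Delta^*(X)$ and $R'=H^*_\Delta(Y)$ are the cohomology rings of flag bundles over $BG$ and $BC_G(D)$. They are thus finite free extensions of $H^*(G)$ and $H^*(C_G(D))$, and $S_2$ passes both up and down such extensions.

Let $\mathfrak p$ be the kernel of $H^*(\Delta)\to H^*(D)$. As $Y$ is open and closed in $X^D$, the localization theorem makes $R'_{\mathfrak p}$ a direct factor of $R_{\mathfrak p}$, so it is $S_2$. Since $D$ acts trivially on $Y$, we have $R'=H^*(D)\otimes N$ with $N$ a connected graded ring. The prime $N^+R'$ lies over $\mathfrak p$, and its local ring is faithfully flat over $N_{N^+}$. Hence $N$ is $S_2$, and so is the polynomial ring $R'$ over $N$.

(b) By Hartshorne's theorem [H], the spectrum of a connected graded $S_2$ algebra of finite type is equidimensional and connected in codimension one. By [Q1], the components of $\operatorname{Spec}H^*(G)$ correspond to the conjugacy classes of maximal elementaries. The components of $E$ and $E'$ meet in dimension $\max_g r(E\cap E'^g)$.

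(c) By Carlson's theorem [C], a non-zero class vanishing on the centralizers of all elementaries of rank $r$ yields an associated prime of dimension less than $r$. An equidimensional $S_2$ ring of dimension $r$ has no such prime. ∎

Call a maximal elementary $E$ *rigid* if no element of $N_G(E)$ acts on $E$ as a transvection.

LEMMA 2.2: *Suppose that $G$ is $S_2$ and that $E$ is rigid.*

*(a) Every maximal elementary is conjugate to $E$.*

*(b) If $E$ is weakly closed in a Sylow 2-subgroup $S$, then it contains every involution of $S$.*

PROOF: (a) By 2.1(b) it is enough to consider a maximal elementary $E'$ adjacent to $E$. Let $P\supset E$ be a Sylow 2-subgroup of $C_G(E\cap E')$. The group $N_P(E)$ fixes a hyperplane of $E$ pointwise, so it centralizes $E$. By maximality $E$ contains all its involutions. Thus $E$ is characteristic in $N_P(E)$, which forces $N_P(E)=P$. Now $E'$ is conjugate into $P$, hence to $E$.

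(b) Let $t\in S$ be an involution. Since $[E,t]\subset C_E(t)$, the group $E$ normalizes the elementary $D=\langle t\rangle C_E(t)$. Take a Sylow 2-subgroup of $N_G(D)$ containing $E$. It contains a Sylow 2-subgroup of $C_G(D)$, and therefore a maximal elementary $E'\supset D$. By (a) and weak closure, $E'=E$. ∎

## §3 ALTERNATING GROUPS AND GROUPS OF LIE TYPE

In this section we prove

THEOREM 3.1: *Let $G$ be a simple group, alternating or of Lie type, which is not listed in the main theorem and is not ${}^2F_4(2)'$ or ${}^3D_4(2)$. Then $G$ is not $S_2$.*

In each case we assume that $G$ is $S_2$ and reach a contradiction.

**The alternating groups**

For $n\ge8$, the regular subgroup $2^3\subset\mathcal A_8$ has centralizer $2^3\times\mathcal A_{n-8}$ in $\mathcal A_n$. This has smaller rank than $\mathcal A_4\times\mathcal A_4\times\mathcal A_{n-8}$, contrary to 2.1(b).

**The classical groups in odd characteristic**

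We use two facts from linear algebra. First, let $E\subset PGL_n(\bar{\mathbb F}_q)$ be an elementary. Commutators of lifts define an alternating form on $E$, of rank $2s$ say. The eigenspaces of the lifted radical have dimensions divisible by $2^s$. So $2^s$ divides $n$, and
$$r(E)\le 2s+n/2^s-1.\tag{3.2}$$

Second, suppose that a matrix commutes up to sign with each element of a diagonal group. Then it permutes the eigenspaces, multiplying all their characters by one character $\chi$. If $\chi\neq1$ it pairs them off, and any two pairs give four characters with trivial product.

*The groups $PSL_n^\epsilon(q)$, $n\ge6$ even.* The even sign changes give an elementary of rank $n-2$ with $s=0$. A maximal elementary containing the image of $Q_8\otimes I$ has $s\ge1$. By (3.2) its rank is less than $n-2$, unless $(n,s)$ is $(8,3)$ or $(6,1)$, when it is at most $n-2$. So 2.1(b) forces $n\in\{6,8\}$ and $r(G)=n-2$.

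If $n=8$, every maximal elementary has $s=0$ or $s=3$, and both values occur. For adjacent elementaries the values of $s$ differ by at most one, which contradicts 2.1(b).

Let $n=6$. If $q\equiv\epsilon\pmod4$, the matrix $\sqrt{-1}\operatorname{diag}(-1,1,\dots,1)$ shows that $r(G)\geq 5$. So $q\equiv-\epsilon\pmod 4$. Lift the elements of a maximal elementary to elements $g\in SL_6^\epsilon(q)$ with $g^2=\pm1$.

- If $s=1$, each $g$ outside the radical is conjugate to $-g$, so its eigenspaces have dimension three. Then $\det g=1$ forces $g^2=-1$.
- If $s=0$, every $g$ has $g^2=1$. For suppose $g^2=-1$. The map $\lambda\mapsto\lambda^{\epsilon q}$ interchanges the two eigenvalues of $g$, so each common eigenspace of the lifts with square 1 has even dimension. There are then at most three such eigenspaces, and the rank is at most three.

When $s=1$ the radical has index four. So the two kinds are never adjacent, again contradicting 2.1(b).

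*The groups $PSp_{2m}(q)$, $m\ge4$ even.* If $m\ge6$, an elementary containing the image of $Q_8\otimes D_8\otimes I$ has $s\ge2$. By (3.2) its rank is less than $r(A_m)=m+1$.

If $m=4$, the image of $Q_8\otimes D_8\otimes D_8$ has rank six, while $A_4$ has rank five and is self-centralizing. Indeed, the four characters of $\{\pm1\}^4$ are independent, so an element centralizing $A_4$ lifts to $SL_2(q)^4$. Its coordinates all induce the same inner automorphism of $Q_8$, so it lies in $A_4$.

*The groups $P\Omega_n(q)$, $n\ge5$, for a form of square determinant.* These are the remaining classical groups. They include $PSp_4(q)$, and $PSL_4^\epsilon(q)$ with $q\equiv\epsilon\pmod4$. For each even $b\le n$ there is an orthogonal basis with exactly $b$ vectors of non-square norm. A diagonal matrix lies in $\Omega_n(q)$ exactly when it changes an even number of signs in each of the two norm classes. Let $\Delta_b\subset G$ be the image of the group of these matrices.

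Let $n\ne6$. Then $r(\Delta_4)=r(\Delta_0)-1$. For $b=4$ the $n$ coordinate characters are distinct, and at most two sets of four of them have trivial product. They cannot be paired off by a character $\chi\neq 1$: this is clear for $n$ odd, and for $n\geq 8$ it would give at least six such sets. So $\Delta_4$ is self-centralizing, contrary to 2.1(b).

Let $n=6$. Then $r(G)=4$ by (3.2), so $\Delta_0$ and $\Delta_6$ are maximal. The eigenspaces of the preimage of a hyperplane of $\Delta_0$ are four lines and one plane. The preimage of an adjacent elementary must fix the plane, so $\chi=1$ and it fixes the four lines. It acts on them by signs, so none of its elements has square $-1$. It is therefore the full group of even sign changes for an orthogonal frame containing the four lines, and the spinor norm shows that all six lines have square norm. Thus no chain starting from $\Delta_0$ reaches a conjugate of $\Delta_6$.

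**The groups $E_6^\epsilon(q)$, $E_7(q)$, $E_8(q)$ for $q$ odd**

Let $T$ be a maximal torus of the adjoint algebraic group, and $T_2$ its 2-torsion. In types $E_7$ and $E_8$ let $w$ invert $T$; the coset $Tw$ consists of involutions. Cohen and Seitz [CS] proved that the elementaries of largest rank have rank $6$, $8$, $9$ respectively, and form one conjugacy class. They are thus the conjugates of $T_2$ in type $E_6$, and of $T_2\langle w\rangle$ in the other two types.

The finite group $G$ attains this rank. In type $E_6$, choose $T$ so that $F$ acts on it by $t\mapsto t^{\epsilon q}$. In the other types let $F$ act by $t\mapsto t^{\delta q}$, where $\delta=\pm1$ and $q\equiv\delta\pmod 4$. Then $T_2$ consists of squares in $T^F$, so it lies in $G$. Also $Tw$ meets $G$, because it has an $F$-fixed point and $\mathbf G^F=T^FG$.

Now take $A=2^3\subset G_2(q)\subset G$, where $G_2$ lies in a subsystem subgroup $D_4$. The involutions of $A$ are conjugate to $h_\alpha(-1)$ for a root $\alpha$. In types $E_7$, $E_8$ their centralizers have dimension 69, 136, whereas those of elements of $Tw$ have dimension 63, 120. So in all three types 2.1(b) forces $A$ to lie in a torus.

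Then the corresponding subgroup of $G_2\subset D_4\subset E_8$ lies in a torus of $E_8$. It gives a three-dimensional subspace of the $E_8$ lattice mod 2 whose non-zero vectors are all images of roots. This is impossible, since every quadratic form in three variables over $\mathbb F_2$ has a non-trivial zero.

**The classical groups in characteristic two**

From now on $q$ is even, and $U$ is the Sylow 2-subgroup generated by the positive root subgroups $X_\alpha$. The groups of Lie rank one are listed. So are $PSL_3(2)\cong PSL_2(7)$, $Sp_4(2)'\cong PSL_2(9)$ and $G_2(2)'\cong PSU_3(3)$.

In the other classical groups choose a parabolic subgroup $P$ as follows, and put $E=Z(O_2(P))$.

| $G$ | $P$ stabilizes | $E$ |
|---|---|---|
| $PSL_n(q)$, $n\ge3$ | a 2-space | $2\times(n-2)$ matrices |
| $PSU_n(q)$, $n\ge4$ | a maximal isotropic space | Hermitian matrices of size $\lfloor n/2\rfloor$ |
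| $Sp_{2m}(q)$, $m\ge2$ | a maximal isotropic space | symmetric matrices of size $m$ |
| $\Omega^\pm_{2m}(q)$, $m\ge4$ | a singular point | the natural $\Omega^\pm_{2m-2}(q)$-module |

The Sylow 2-subgroup of $C_G(E)$ is $O_2(P)$. This equals $E$ except for $PSU_n(q)$ with $n$ odd, where an element with non-zero vector coordinate $v$ has square $v\bar v^t\neq0$. So $E$ is a maximal elementary.

It is weakly closed in $U$. Indeed, if $E^g\subset U$, the Weyl group element in the Bruhat form of $g$ keeps all the roots of $O_2(P)$ positive, so $g\in P$.

It is also rigid. For $q>2$ this holds because $P$ acts $\mathbb F_q$-linearly. In the orthogonal case it holds because elements of $\Omega$ have commutator spaces of even dimension. In the other cases with $q=2$, an involution of the Levi factor permutes a basis of each natural module. It then permutes the usual $\mathbb F_2$-basis of the space of matrices, and moves at least four of its members.

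Since $U$ has involutions outside $E$, this contradicts 2.2(b).

**The exceptional groups in characteristic two**

For now exclude ${}^2F_4(q)$. For a set $\Psi$ of positive roots, relative roots in the twisted cases, put $X_\Psi=\prod_{\beta\in\Psi}X_\beta$.

LEMMA 3.3: *Suppose that $X_\Psi$ is elementary and normal in $U$. Suppose that for each positive $\alpha\notin\Psi$ there is $\beta\in\Psi$ for which the commutator pairing $X_\alpha\times X_\beta\to X_{\alpha+\beta}$ has trivial left kernel. Then $X_\Psi$ is a maximal elementary of $G$.*

PROOF: It suffices to show that $C_U(X_\Psi)=X_\Psi$. Let $u\ne1$ be an ordered product of root elements for roots outside $\Psi$, and let $\alpha$ have least height among the roots occurring. For a suitable $y\in X_\beta$, the commutator $[u,y]$ has non-trivial $(\alpha+\beta)$-component. ∎

Outside types $F_4$ and $G_2$, the pairing has trivial left kernel whenever $\alpha+\beta$ is a root.

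*The groups $E_6(q)$, $E_7(q)$, $E_8(q)$.* Define the level of a root to be its coefficient of $\alpha_4$, $\alpha_3$, $\alpha_5$ respectively, in Bourbaki's numbering. The highest root $\theta$ has level $h=3,3,5$. Let $\Psi$ consist of the roots of level greater than $h/2$. It has $11$, $17$, $34$ members.

The roots of a given positive level form one orbit under the Weyl group of the Levi factor [ABS]. Each level $j$ with $0<j<h/2$ contains a root $\alpha$ with $(\alpha,\theta)>0$, and then $\theta-\alpha\in\Psi$. So every root of such a level can be added to a member of $\Psi$. In particular the span of $\Psi$ contains the roots of level one, so it is the whole space. A root $\alpha$ of level zero is therefore not orthogonal to some $\beta\in\Psi$, and it can be added to $\beta$ or to $s_\alpha\beta$.

Thus $X_\Psi$ is maximal. But there are elementaries of order $q^{16}$, $q^{27}$, $q^{36}$. They are the abelian unipotent radicals in $E_6$ and $E_7$, and in $E_8$ the group given by the roots with $\alpha_2$-coefficient at least two. This contradicts 2.1(b).

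*The groups ${}^2E_6(q)$ and $F_4(q)$.* The positive roots are $e_i$, $e_i\pm e_j$ ($i<j$) and $\frac12(1,\pm1,\pm1,\pm1)$. Those satisfying $2x_1+x_2+x_3\ge2$ form the set
$$\Psi_0=\{e_1+e_2,\ e_1+e_3,\ e_2+e_3,\ e_1\pm e_4,\ e_1,\ \tfrac12(1,1,1,\pm1)\}.$$
Every other positive root can be added to one of these. So 3.3 applies to $\Psi=\Psi_0$ in ${}^2E_6(q)$.

In $F_4(q)$, two positive root subgroups commute if $(\alpha,\beta)\ge0$, and otherwise pair with trivial left kernel. Take
$$\Psi=\Psi_0\cup\{\tfrac12(1,1,-1,1),\ \tfrac12(1,-1,1,1)\}.$$
Inner products within $\Psi$ are non-negative, and each other positive root has negative inner product with a member of $\Psi$. The positive roots at an obtuse angle to the first new root are $e_3$, $e_3-e_4$, $\frac12(1,-1,1,-1)$. For the second they are $e_2$, $e_2-e_3$, $e_2-e_4$, $\frac12(1,1,-1,-1)$. All the resulting commutators lie in $X_\Psi$, so it is normal and 3.3 applies.

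In both groups, replacing $e_2+e_3$ by the two roots $e_1-e_2$ and $e_1-e_3$ gives an elementary of larger order. This contradicts 2.1(b).

*The groups $G_2(q)$ and ${}^3D_4(q)$, $q>2$.* Put $d=1,3$ respectively, and let $a$, $b$ be the long and short simple roots. Let
$$Z=X_{2a+3b},\qquad E=X_{a+2b}X_{a+3b}Z,\qquad E'=X_{a+b}X_{a+3b}Z.$$
The groups $X_b$ and $X_{a+b}$ pair non-degenerately with $X_{a+2b}$, as does $X_a$ with $X_{a+3b}$. So $E$ is maximal. It is rigid because $U$ acts on it $\mathbb F_q$-linearly. By 2.1(a) and 2.2(a), $E$ and $E'$ are conjugate in $C_G(Z)=Q{:}SL_2(q^d)$, where $Q=O_2(C_G(Z))$.

Squaring makes $Q/Z$ an orthogonal space over $\mathbb F_q$. In it, $E/Z$ and $E'/Z$ are maximal singular subspaces meeting in odd codimension $d$, so they belong to different families. The perfect group $SL_2(q^d)$ preserves each family, a contradiction.

*The groups ${}^2F_4(q)$.* We use Shinoda's root elements $\alpha_1(t),\dots,\alpha_{12}(t)$ and his commutator relations [S]. Write $X_i=\{\alpha_i(t)\}$ and $D=X_{10}X_{11}X_{12}$. The group $X_{11}X_{12}$ is the natural module for the parabolic of type $SL_2(q)$. From this and the relations, $C_G(D)$ is the extension of
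$$P=X_2X_5X_6X_7X_8X_9D$$
by a subgroup of the Cartan subgroup. The non-trivial squares and commutators of root elements of $P$ have the form
$$\begin{gathered}\alpha_5^2=\alpha_{12},\quad \alpha_6^2=\alpha_{11},\quad[\alpha_5,\alpha_6]=\alpha_{10},\quad[\alpha_2,\alpha_8]=\alpha_{10}\alpha_{11}\alpha_{12},\\ [\alpha_2,\alpha_9]=[\alpha_5,\alpha_7]=\alpha_{11},\qquad[\alpha_6,\alpha_9]=[\alpha_7,\alpha_8]=\alpha_{12}.\end{gathered}\tag{3.4}$$
These hold literally for $q=2$. In general, each parameter in $[\alpha_i(t),\alpha_j(u)]$ is a Galois conjugate of $t$ times one of $u$, and the two squares are non-trivial for $t\neq0$.

Let $E=X_8X_9D$. Its centralizer in $P$ is $X_5E$, which has no involutions outside $E$. Every other $g\in P$ has $|[E,g]|\ge q$. So for $q>2$, $E$ is a rigid normal subgroup of $C_G(D)$. But $X_7X_9D$ is a different elementary of the same order, contrary to 2.1(a) and 2.2(a). This completes the proof of 3.1. ∎

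## §4 THE SPORADIC GROUPS

The subgroups used here can be found in [Co] and [GLS, §5.3]. The groups of rank four are included for uniformity, although their cohomology has been studied directly.

THEOREM 4.1: *A sporadic group other than $M_{11}$, $M_{12}$, $J_1$, $O'N$, $Co_3$, $Th$ and the Monster is not $S_2$.*

PROOF: We divide the nineteen groups into four sets.

*(i) $M_{22}$, $M_{24}$, $HS$, $Ru$, $B$, $Ly$.* In the first five there is an elementary $D$ with $r(C_G(D))<r(G)$, contrary to 2.1(b).

| $G$ | $D$ | $N_G(D)$ | $r(C_G(D))$ | an elementary of larger rank |
|---|---|---|---|---|
| $M_{22}$ | $2^3$ | $2^3{:}SL_3(2)$ | 3 | $2^4$ |
| $M_{24}$ | $2^4$ | $2^4{:}\mathcal A_8$ | 4 | $2^6$ |
| $HS$ | $2^3$ | $4^3{:}SL_3(2)$ | 3 | $2^4$ |
| $Ru$ | $2^2$ | $(2^2\times Sz(8)){:}3$ | 5 | $2^6$ |
| $B$ | $2^2$ | $\mathcal S_4\times{}^2F_4(2)$ | 7 | $2^{12}\subset2^{1+22}_+$ |

In $Ly$ the centralizer of an involution is $2{\cdot}\mathcal A_{11}$. An involution of $\mathcal A_{11}$ lifts to an involution exactly when it moves eight points. So the regular $2^3$ lifts to $2^4$, and a four-group $V$ with five non-isomorphic orbits, of lengths $4,2,2,2,1$, lifts to $2^3$. The latter is maximal. Otherwise $V$ would lie in a $2^3$ with $(11+7\cdot3)/8=4$ orbits, whereas the centralizer of $V$ preserves each of its five orbits.

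*(ii) $M_{23}$, $McL$, $He$.* The group $M_{23}$ has maximal subgroups $2^4{:}\mathcal A_7$ and $2^4{:}(3\times\mathcal A_5){:}2$. The group $McL$ has two classes of maximal subgroups $2^4{:}\mathcal A_7$, and $He$ has two classes $2^6{:}3{\cdot}\mathcal S_6$. Neither $\mathcal A_7\subset GL_4(2)$ nor $3{\cdot}\mathcal S_6\subset GL_6(2)$ contains a transvection. So 2.2(a) fails.

*(iii) $Suz$, $HN$, $J_2$, $J_3$.* The first two contain four-groups with centralizers $2^2\times PSL_3(4)$ and $2^2\times\mathcal A_8$ respectively. These are not $S_2$, by 3.1.

In $J_2$ and $J_3$, take the four-group with normalizer $2^{2+4}{:}(3\times\mathcal S_3)$. Its centralizer $C$ has Sylow 2-subgroup $S\cong Syl_2(PSL_3(4))$. This has exactly two maximal elementaries, both normal in $S$ and rigid in $C$. If they were conjugate in $C$, then by Burnside's lemma the odd order group $N_C(S)/S$ would interchange them. So $C$ is not $S_2$. In all four cases 2.1(a) fails.

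*(iv) $Co_1$, $Co_2$, $Fi_{22}$, $Fi_{23}$, $Fi_{24}'$, $J_4$.* Each has a self-centralizing elementary $E$, of rank 10 or 11, for which $N_G(E)/E$ is $M_{22}$, $M_{22}{:}2$, $M_{23}$ or $M_{24}$. These groups have no faithful failure-of-factorization module [MS]. That is, every non-trivial elementary $Y\subset N_G(E)/E$ has $|Y|<|E:C_E(Y)|$. In particular $E$ is rigid.

Moreover, no other conjugate of $E$ normalizes $E$, since its image $Y$ would violate the inequality. Hence $E$ is normal and weakly closed in a Sylow 2-subgroup containing it. That subgroup contains a $D_8$, so 2.2(b) fails. ∎

## §5 THE COHOMOLOGY CALCULATIONS

In each of the four remaining groups we find an elementary $D$ for which $P=C_G(D)$ is a 2-group and $P/D$ is elementary abelian. The coordinates of the squaring map $P/D\to D$ are quadratic forms $f_i\in H^2(P/D)$.

The spectral sequence of the central extension gives the kernel of inflation $H^*(P/D)\to H^*(P)$ in low degrees. In degree two it is spanned by the $f_i$. If these are linearly independent, then in degree three it is spanned by the $Sq^1f_i$ and the multiples of the $f_i$. We use this to find a class violating 2.1(c) for $P$. By 2.1(a), $G$ is then not $S_2$.

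LEMMA 5.1: *The Tits group ${}^2F_4(2)'$ is not $S_2$.*

PROOF: The Tits group has index two in ${}^2F_4(2)$. It contains the root elements of order two but not those of order four. So the centralizer of $D=\langle\alpha_{10},\alpha_{11},\alpha_{12}\rangle$ is
$$P=\langle\alpha_2,\ \alpha_5\alpha_6,\ \alpha_7,\ \alpha_8,\ \alpha_9\rangle D.$$
Let $x_2,y,x_7,x_8,x_9$ be the corresponding coordinates on $P/D$, and give $D$ the basis $\alpha_{10}\alpha_{11}\alpha_{12}$, $\alpha_{11}$, $\alpha_{12}$. By (3.4), the $f_i$ are the $2\times2$ minors of
$$\begin{pmatrix}x_2&y&x_7\\ y&x_8&x_9\end{pmatrix}.$$
A linear space of matrices of rank at most one has a common column space or a common row space. So there are four maximal elementaries, given by
$$y=x_8=x_9=0;\qquad x_2=y=x_7=0;\qquad x_2=y=x_8,\ x_7=x_9;\qquad x_2=y=x_8=0.$$
Polarizing the minors shows that each is self-centralizing. The class $y(y+x_2)$ vanishes on all four, and it is not in the span of the minors. ∎

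LEMMA 5.2: *The group ${}^3D_4(2)$ is not $S_2$.*

PROOF: With roots named as in §3, let $D=\langle x_{a+2b}(1)\rangle X_{a+3b}X_{2a+3b}$. The centralizer of $X_{a+3b}X_{2a+3b}$ is a unipotent radical $2^{2+3+6}$, extended by a group of order 7 which acts without fixed points on $X_{a+2b}$. For $x,y,w\in\mathbb F_8$, the non-trivial commutators in this radical are
$$[x_b(x),x_{a+2b}(w)]=x_{a+3b}(\operatorname{Tr}xw),\qquad[x_{a+b}(y),x_{a+2b}(w)]=x_{2a+3b}(\operatorname{Tr}yw),$$
$$[x_b(x),x_{a+b}(y)]=x_{a+2b}(x^2y^4+x^4y^2)\,x_{a+3b}(\operatorname{Tr}x^6y)\,x_{2a+3b}(\operatorname{Tr}xy^6).$$
Let $W\subset\mathbb F_8$ be the plane of elements of trace zero. On $W\times W$ the expression $x^2y^4+x^4y^2$ is the determinant $x_1y_2+x_2y_1\in\mathbb F_2$. Hence $P/D$ is the space of triples $(x,y,w)\in W\oplus W\oplus\mathbb F_8/\mathbb F_2$, and
$$f_1=x_1y_2+x_2y_1,\qquad f_2=\operatorname{Tr}(xw+x^6y),\qquad f_3=\operatorname{Tr}(yw+xy^6).$$
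The equation $f_1=0$ shows that every involution maps into one of the subspaces
$$L_1=\{y=0\},\qquad L_2=\{x=0\},\qquad L_3=\{x=y\}.$$

We claim that the centralizer of each maximal elementary also maps into one of them. Let $v\ne0$.

- An involution over $(v,0,w_0)$ has $\operatorname{Tr}vw_0=0$. If $(x,y,w)$ commutes with it, polarizing $f_1$ gives $y\in\{0,v\}$, and polarizing $f_3$ excludes $y=v$. The case $(0,v,w_0)$ is symmetric.
- An involution over $(v,v,w_0)$ has $\operatorname{Tr}vw_0=1$. Here $f_1$ gives $x+y\in\{0,v\}$, and $f_1+f_2+f_3=\operatorname{Tr}((x+y)w)$ excludes $x+y=v$.

The only other maximal elementary is $\{x=y=0\}$, which is self-centralizing. This proves the claim.

Let $K$ be the space of cubic polynomials restricting to zero on all three $L_i$. It contains the six-dimensional space of multiples of $f_1$. It also contains the $x_iy_j(x_k+y_k)$. These span four further dimensions, as one sees by substituting indeterminates $x_i=\lambda v_i$, $y_i=\mu v_i$. So $\dim K\ge10$.

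Now suppose that $\sum\ell_if_i+\sum c_iSq^1f_i$ lies in $K$, with $\ell_i$ linear and $c_i\in\mathbb F_2$. On $L_1$ we have $f_1=f_3=0$, while $f_2$ takes the form $x_1w_1+x_2w_2$, which does not divide its own $Sq^1$. So $c_2=0$ and $\ell_2$ is a function of $y$. Likewise $c_3=0$ and $\ell_3$ is a function of $x$. On $L_3$ we have $f_1=0$ and $f_2=f_3\neq0$, so $\ell_2$ determines $\ell_3$.

The kernel of inflation therefore meets $K$ in dimension at most $6+1+2=9$. Some element of $K$ is non-zero in $H^3(P)$, and it violates 2.1(c). ∎

LEMMA 5.3: *The Thompson group and the Monster are not $S_2$.*

PROOF: There is an involution $z$ with $C_G(z)=Q.L$ and $Q=2_+^{1+2n}$, where $(n,L)$ is $(4,\mathcal A_9)$ or $(12,Co_1)$. The group $L$ acts faithfully and irreducibly on the orthogonal space $\bar Q=Q/\langle z\rangle$.

In both cases $L$ contains an $\mathcal A_9$ whose 3-cycles act on $\bar Q$ without fixed points. For the Monster this is the $\mathcal A_9$ of the Suzuki chain, acting on the Leech lattice mod 2. For $Th$, an element of order 3 over a 3-cycle has a centralizer in $C_G(z)$ which covers $\mathcal A_6$. It is therefore in class $3C$, whose centralizer has order $2^4\cdot3^7\cdot5$, so it centralizes only $\langle z\rangle$ in $Q$.

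Let $V$ be the four-group in $\mathcal A_4\subset\mathcal A_9$. Then $N_L(V)$ is the maximal subgroup $(\mathcal A_4\times\mathcal A_5){:}2$ or $(\mathcal A_4\times G_2(4)){:}2$, and $O_2(N_L(V))=V$.

*The fixed space of $V$.* Each involution $v\in V$ inverts a 3-cycle, so $[\bar Q,v]=C_{\bar Q}(v)$ has dimension $n$. Every 3-cycle $c$ satisfies $1+c+c^2=0$ on $\bar Q$. Summing this over a non-trivial coset of $V$ in $\mathcal A_4$ gives $\sum_{v\in V}v=0$, that is, $[\bar Q,V,V]=0$. So the three involutions have the same fixed space $\bar A$.

This space is its own orthogonal complement. The quadratic form is linear and $\mathcal A_4$-invariant on it, hence zero. Its preimage $A$ is thus an elementary of rank $n+1$.

Take an element of order three over $(5\,6\,7)$, and let $Y$ be its centralizer in $Q.V$. Then $Y\cap Q=\langle z\rangle$ and $Y/\langle z\rangle\cong V$. Each $y\in Y\setminus\langle z\rangle$ has central square, so it inverts the commutators $[x,y]$ with $x\in Q$. Together with $z$ these generate $A$, so $Y$ centralizes $A$.

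*The centralizer.* Let $D$ be a hyperplane of $A$ containing $z$. Then $C_Q(D)=\langle D,a,t\rangle$, where $A=D\langle a\rangle$, $t^2=1$ and $[a,t]=z$. Put $E=D\langle t\rangle$.

The spaces $\bar A$ and $\bar E$ are the two maximal singular subspaces containing $\bar D$, one in each family. As $L$ is perfect, the image of $P=C_G(D)$ in $L$ stabilizes both. In particular it lies in $N_L(V)$, which by maximality is the stabilizer of $\bar A$. It acts on $\bar A$ by transvections or trivially.

But $N_L(V)$ normalizes the fixed-point-free group of order three which $\mathcal A_4$ induces on $\bar A$. As $n>2$, a transvection can neither centralize nor invert such a group. So the image of $P$ acts trivially on $\bar A$. The kernel of $N_L(V)$ on $\bar A$ is also trivial on the dual space $\bar Q/\bar A$. It is thus a normal 2-subgroup, and equals $V$. We conclude that $P=AY\langle t\rangle$.

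*The class.* For $y\in Y\setminus\langle z\rangle$, the commutator $[t,y]$ lies in $A\cap E=D$ but not in $\langle z\rangle$. Hence $P/D$ is elementary abelian of rank four. Give $a^\alpha t^\tau y$ the coordinates $\alpha,\tau,v_1,v_2$, where $v=(v_1,v_2)$ is the image of $y$ in $V$, and write $y^2=z^{\kappa(v)}$. Then
$$(a^\alpha t^\tau y)^2=z^{\alpha\tau+\kappa(v)}[t,y].$$
So the $f_i$ span the same space as $\alpha\tau+\kappa(v)$, $\tau v_1$ and $\tau v_2$. It follows that every involution outside $AY$ lies in $E$, and that its centralizer in $P$ is $E$.

Suppose that $P$ is $S_2$. By 2.1(b), $A$ is maximal, as it has the same rank as $E$. So $\kappa(v)=1$ for all $v\neq0$, and $A$ and $E$ are the only maximal elementaries. Their centralizers are $AY$, on which $\tau=0$, and $E$, on which $\alpha=0$. The class $\alpha\tau$ vanishes on both. Since $\kappa\ne0$, it is not in the span of the $f_i$, contrary to 2.1(c). ∎

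## §6 CONCLUSIONS AND FINAL REMARKS

A $CM$ ring satisfies $S_2$. By the classification of finite simple groups, 3.1, 4.1 and 5.1–5.3 account for every non-abelian simple group outside our list. Together with 1.2, this proves

THEOREM 6.1: *The mod 2 cohomology ring of a non-abelian finite simple group is Cohen–Macaulay if and only if it satisfies $S_2$, and this happens exactly for the groups listed in §0.* ∎

In rank four, the first case not covered by [AM], the simple groups with $CM$ cohomology are therefore $PSL_2(16)$, $PSU_3(16)$, $Co_3$, and, for $q$ odd, $PSL_5^\epsilon(q)$, $PSp_6(q)$ and $PSL_4^\epsilon(q)$ with $q\equiv-\epsilon\pmod4$. No sporadic or alternating group of rank greater than four has the property.

For the symplectic family, 1.1 also gives the additive structure. When $m$ and $q$ are odd, the Poincaré series of $H^*(PSp_{2m}(q))$ is
$$\frac{\prod_{i=1}^m(1+t^{4i-1})}{(1-t^2)(1-t^3)\prod_{i=2}^m(1-t^{4i})}.$$

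We have not determined the exact depth for the groups outside the list, and we have not treated odd primes.
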